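\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Uc}{\mathscr U}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}

\begin{document}

\title[Inviscid primitive equations with transport noise]
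{Analytic pathwise solutions and instantaneous loss of analyticity for the
three-dimensional inviscid primitive equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional inviscid primitive equations with Stratonovich
transport noise and multiplicative It\^o noise in the analytic class. Pathwise
uniqueness holds for every analytic transport noise. We construct maximal pathwise
solutions, for arbitrary random analytic data, when the horizontal part of the
noise does not depend on the vertical variable and when the noise is a vertical
shear. Critical or supercritical fractional dissipation may be added. We then show
that some restriction on the noise is necessary: for three explicit
divergence-free trigonometric noise fields and an explicit trigonometric initial
velocity, no local analytic solution exists. In the inviscid case, this gives a
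negative answer in the analytic class to the problem of well-posedness with general
transport noise raised by Hu, Lin and Liu.
\end{abstract}

\maketitle

MSC Subject Classifications: 35Q86, 60H15, 35A10, 35R25, 76M35

Keywords: stochastic primitive equations; hydrostatic Euler equations; transport
noise; pathwise solutions; loss of analyticity

\section{Introduction}

This paper concerns the stochastic primitive equations (PEs)
\begin{subequations}\label{PE}
\begin{align}
&dV+(V\cdot\nabla_hV+w\partial_zV+f_0V^\perp+\nu\Lambda^\alpha V+f)\,dt+\nabla_h\,dp
 \notag\\
&\hspace{4cm}=\sum_\ell b_\ell\cdot\nabla V\circ dW^\ell+\sigma(V)\,d\widetilde W,\\
&\partial_zp=0,\\
&\nabla_h\cdot V+\partial_zw=0 .
\end{align}
\end{subequations}
The unknowns are the horizontal velocity $V=(u,v)$, the vertical velocity $w$ and
the pressure $p$. We write $\nabla_h=(\partial_x,\partial_y)$,
$\nabla=(\nabla_h,\partial_z)$, $V^\perp=(-v,u)$ and $\Lambda=(-\Delta)^{1/2}$,
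where $\Delta$ is the full Laplacian. The constant $f_0$ is the Coriolis parameter,
$f$ is a force, and the vector fields $b_\ell=(b_\ell^h,b_\ell^3)$ describe the
transport noise. We allow $\nu\ge0$ and $0<\alpha\le1$, but our main interest is
the inviscid case $\nu=0$.

Since the inviscid PEs are ill-posed in Sobolev spaces \cite{Ren,HKN}, it is
natural to work with analytic functions. Hu and Lin \cite{HL} obtained local
martingale solutions and pathwise uniqueness in this class when $b_\ell=0$, the
initial law has bounded support, and $\sigma$ loses at most half a derivative.
Transport noise loses a whole derivative, which raises the following issues.
\begin{enumerate}
\item A radius of analyticity that decreases at a constant rate gains only half a
derivative in the energy estimate. Transport noise, in contrast, deforms the
complex domain of the solution along paths of infinite variation. We therefore
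measure analyticity in coordinates that follow the flow of the noise.
\item Both $w$ and $p$ are nonlocal in $z$, and it is not clear that they respect
the deformed domains. We show that they do for two classes of noise. For the
second class, the pressure generated by the noise is still of first order after
the change of coordinates. We control it by choosing a norm in which it is
skew-symmetric up to a smoothing operator.
\item If the horizontal strain of the noise varies with height, the pressure
couples layers that are stretched at different rates. We give an example in which
this coupling destroys analyticity at once.
\end{enumerate}

The domain is $\T^3=(\R/2\pi\mathbb Z)^3$, and
\begin{equation}\label{BC}
V,\ f,\ b_\ell^h\ \text{ are even in } z,\qquad w,\ b_\ell^3\ \text{ are odd in } z .
\end{equation}
Up to a dilation this is the setting of \cite{HL,HLL}. It corresponds to a channel
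with impermeable top and bottom.

\medskip
\noindent{\bf Main results}. The assumptions (A1)--(A3), the space $\mathcal D_0$,
the analytic norms $\|\cdot\|_{\tau,s}$ and the notion of solution are given in
Section~\ref{sec:pre}.

\begin{theorem}[Pathwise well-posedness]\label{thm:wp}
Assume {\rm(A1)--(A3)}. Let $V_0$ be an $\Fc_0$-measurable random variable in
$\mathcal D_0$ that is almost surely analytic.
\begin{enumerate}
\item[(i)] Any two local analytic solutions of \eqref{PE} with initial value $V_0$
coincide as long as both exist.
\item[(ii)] Suppose in addition that one of the following holds:
\begin{enumerate}
\item[(I)] $\partial_zb^h_\ell=0$ for all $\ell$;
\item[(II)] $b_\ell=(\beta_\ell(z),0)$, with $\beta_\ell$ taking values in $\R^2$,
for all $\ell$.
\end{enumerate}
Then there is a maximal analytic solution $(V,\eta^*)$ on the given stochastic
basis. Almost surely on $\{\eta^*<\infty\}$,
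\begin{equation}\label{blowup}
\sup_{t<\eta^*}\|V(t)\|_{\tau,0}=\infty\qquad\text{for every }\tau>0 .
\end{equation}
\end{enumerate}
\end{theorem}

No smallness or moment condition is imposed, and the $b_\ell$ need not be
divergence-free. In particular, (I) allows any analytic vertical transport noise
without vertical viscosity. The case $\nu=0$, $b_\ell=0$ contains
\cite[Theorem~1.1]{HL}; see Remark~\ref{rem:HL}. Our second result shows that
part (ii) is false for general $b_\ell$.

\begin{theorem}[Nonexistence]\label{thm:ill}
Let $\nu=f_0=0$, $f=0$ and $\sigma=0$. For $\ell=0,1,2$ let
$b_\ell=(\partial_zh_\ell,0,-\partial_xh_\ell)$, where
\begin{equation}\label{example}
h_0=\sin x\sin z,\qquad h_1=\sin^2x\sin z,\qquad h_2=\tfrac12\sin^2x\sin2z .
\end{equation}
Let $V_0=(a\sin^2x\cos z,0)$ with $a\neq0$. Then \eqref{PE} has no local analytic
solution with initial value $V_0$, on any stochastic basis.

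Moreover, there is an absolute constant $c>0$ with the following property. If
$(V,\eta)$ is a local smooth solution with initial value $V_0$ that does not depend
on $y$, then for every $T>0$, almost surely on $\{\eta>T\}$,
\begin{equation}\label{growth}
\limsup_{N\to\infty}N^{-3/2}\log\|\partial_x^Nu(T)\|_{L^\infty}\ge c\sqrt T .
\end{equation}
In particular, $V(T)$ belongs to no Gevrey class.
\end{theorem}

The substitution $V\mapsto\varepsilon^{-2}V(\varepsilon^{-2}t)$ shows that
nonexistence persists if the $b_\ell$ are replaced by $\varepsilon b_\ell$. Thus
both the noise and the initial velocity may be arbitrarily small.

\medskip
\noindent{\bf Related literature}. Analytic solutions of the deterministic inviscid
PEs were constructed in \cite{KTVZ,GILT}, and finite-time singularities in
\cite{CINT,Wong}. The PEs with transport noise are well-posed when there is full or
horizontal viscosity \cite{BS,AHHS,SS}. Condition (I) also appears in the global
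theory of \cite{AHHS}. Without viscosity, \cite{HL2} treats multiplicative noise
under the local Rayleigh condition, and \cite{HLLreg} treats noise given by a
Fourier multiplier. Analytic solutions of other stochastic fluid models are studied
in \cite{CM,WZ}.

The closest work is that of Hu, Lin and Liu \cite{HLL}. They prove local
well-posedness of \eqref{PE} in Sobolev spaces, with $\sigma=0$ and
divergence-free $b_\ell$, for $\nu>0$ and $1<\alpha<2$, and for $\alpha=1$ under
smallness conditions. They point out that their double cutoff upgrades the
solutions of \cite{HL} to pathwise solutions, so we do not claim that consequence
of Theorem~\ref{thm:wp} as new. They also observe that the cancellation behind
their estimates fails in the analytic class unless the $b_\ell$ are constant in
space, and they leave the supercritical case with general transport noise as an
open problem. Theorem~\ref{thm:wp} solves it for the classes (I) and (II).
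Theorem~\ref{thm:ill} shows that, without dissipation, it has no solution in the
analytic class for general noise.

Several of our tools are borrowed. Exponential Fourier weights go back to
\cite{FT}, and the deterministic decreasing radius is used as in \cite{HL}.
Conjugation by a stochastic flow is classical \cite{Kun}; see \cite{HLP} for the
Euler equations. The cutoff by a space-time norm is of the kind used in \cite{AV}.
The restriction of the equations to an invariant vertical line underlies the blowup
proofs in \cite{CINT,Wong}. Here we follow all Taylor coefficients along such a
line.

Section~\ref{sec:pre} fixes the setting. Theorem~\ref{thm:wp} is proved in
Section~\ref{sec:wp} and Theorem~\ref{thm:ill} in Section~\ref{sec:ill}.
Section~\ref{sec:con} lists what remains open, and the appendix contains the
estimates in the moving coordinates.

\section{Preliminaries}\label{sec:pre}

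\subsection{Functional settings}
Write $\bx=(\bx',z)=(x,y,z)$ and $\bk=(\bk',k_3)\in\mathbb Z^3$. The $L^2$ norm
for the normalized measure is $\|\cdot\|$, with inner product
$\langle\cdot,\cdot\rangle$. For $\tau,s\ge0$, let $X_{\tau,s}$ be the Hilbert
space of scalar or vector functions with norm
\[
\|F\|_{\tau,s}^2=\sum_{\bk}\langle\bk\rangle^{2s}e^{2\tau\langle\bk\rangle}
|\hat F_{\bk}|^2,\qquad \langle\bk\rangle=1+|\bk| .
\]
A function is analytic if and only if it lies in $X_{\tau,0}$ for some $\tau>0$.
The triangle inequality in $\bk$ and Young's inequality give, for $s_0>\frac32$,
\begin{equation}\label{product}
\|FG\|_{\tau,s}\le C_{s,s_0}\big(\|F\|_{\tau,s}\|G\|_{\tau,s_0}
+\|F\|_{\tau,s_0}\|G\|_{\tau,s}\big).
\end{equation}
In particular $X_{\tau,s}$ is an algebra for $s>\frac32$.

In the existence proof for case (II) we replace the Euclidean length $|\bk|$ by
\begin{equation}\label{maxnorm}
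\max(|\bk'|,|k_3|).
\end{equation}
This changes neither the class of analytic functions nor \eqref{product}. It can
only decrease the norms, so the assumptions below remain valid. (If both (I) and
(II) hold, we regard the noise as being in case (I).)

Let $\Mc F=\overline F$ be the mean of $F$ in $z$, and let $\Ic$ be the Fourier
multiplier $\mathbf 1_{k_3\ne0}/(ik_3)$. The operators
\[
\Gc=\nabla_h\Delta_h^{-1}\nabla_h\cdot\Mc,\qquad \Pc=1-\Gc
\]
are orthogonal projections. Let $\mathcal D_0$ be the space of real fields
$V\in L^2$ that are even in $z$ and satisfy $\Pc V=V$. For such fields
$w=-\Ic\nabla_h\cdot V$. We put
\[
Q(U,V)=U\cdot\nabla_hV-(\Ic\nabla_h\cdot U)\,\partial_zV,\qquad
B_\ell=b_\ell\cdot\nabla,\qquad L_\ell=\Pc B_\ell\Pc .
\]

\subsection{Assumptions on noise and force terms}
Fix $r>\frac52$ and $\tau_*>0$. Let $\Uc$ be a separable Hilbert space with
orthonormal basis $(\mathfrak e_i)$, and let $L_2(\Uc,X)$ denote the
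Hilbert--Schmidt operators from $\Uc$ to $X$. All coefficients are real and
satisfy \eqref{BC}.
\begin{enumerate}
\item[(A1)] $\sum_\ell\|b_\ell\|^2_{\tau_*,0}<\infty$.
\item[(A2)] $f$ is progressively measurable, and
$\int_0^t\|f\|_{\tau_*,r}^2\,ds<\infty$ for all $t$, almost surely.
\item[(A3)] One of the following holds.
\begin{enumerate}
\item[(a)] $\sigma(V)\mathfrak e_i=\sum_{\mu\in\mathbb N_0^2}g_{i,\mu}(\bx)V^\mu$,
where the fields $g_{i,\mu}$ are even in $z$ and
$\sum_\mu\rho^{|\mu|}\big(\sum_i\|g_{i,\mu}\|^2_{\tau_*,r}\big)^{1/2}<\infty$ for
every $\rho>0$.
\item[(b)] All $b_\ell$ vanish, and $\sigma$ satisfies the condition of \cite{HL}.
That is, for $0\le\tau\le\tau_*$ and $s\in\{0,r\}$, it maps
$\mathcal D_0\cap X_{\tau,s+\frac12}$ into
$L_2(\Uc,\mathcal D_0\cap X_{\tau,s})$, with
\[
\|\sigma(V)-\sigma(V')\|_{L_2(\Uc,X_{\tau,s})}\le C\|V-V'\|_{\tau,s+\frac12}.
\]
\end{enumerate}
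\end{enumerate}

\subsection{Stochastic preliminaries}
The filtration $(\Fc_t)$ satisfies the usual conditions. The $W^\ell$ are standard
$(\Fc_t)$-Brownian motions, $\widetilde W$ is a cylindrical $(\Fc_t)$-Wiener
process on $\Uc$, and all of them are independent.

We need the inequality of Carbery and Wright \cite[Theorem~8]{CW}. There is an
absolute constant $C$ such that every nonzero polynomial $F$ of degree at most $m$
in finitely many independent standard Gaussian variables satisfies
\begin{equation}\label{CW}
\Pb\big(|F|\le\varepsilon\,(\Eb F^2)^{1/2}\big)\le Cm\,\varepsilon^{1/m},
\qquad\varepsilon>0 .
\end{equation}
By approximation in $L^2$, it extends to the sum of the Wiener chaoses of order at
most $m$. We also use the following elementary lemma twice.

\begin{lemma}\label{lem:vanish}
Let $R$ be a continuous adapted process in $L^2$, and let $\eta$ be a stopping
time. Suppose that, for some constants $\tau,M,K>0$, we have
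$\|R(t)\|_{\tau,0}\le M$ for $t<\eta$, and
\[
\Eb\|R(t\wedge\eta)\|^2\le K\,\Eb\int_0^{t\wedge\eta}\|R\|\,\|R\|_{0,1}\,ds
\qquad\text{for all }t\ge0 .
\]
Then $R(\cdot\wedge\eta)=0$.
\end{lemma}

\begin{proof}
For $n\ge1$, splitting at frequency $n$ gives
$\|R\|_{0,1}\le n\|R\|+C_\tau Me^{-\tau n/2}$. Hence
$\|R\|\,\|R\|_{0,1}\le 2n\|R\|^2+Ce^{-\tau n}$. Suppose that
$Y(t)=\Eb\|R(t\wedge\eta)\|^2$ vanishes on $[0,t_0]$. Gronwall's inequality gives
$Y(t)\le Cte^{2Kn(t-t_0)-\tau n}$ for $t\ge t_0$. Letting $n\to\infty$, we find
that $Y$ vanishes on $[0,t_0+\tau/(4K)]$. Start from $t_0=0$ and iterate.
\end{proof}

\subsection{Notion of solution}
Set
\[
\mathcal N(V)=-\Pc\big[Q(V,V)+f_0V^\perp+\nu\Lambda^\alpha V+f\big],\qquad
\mathcal S(V)=\Pc\sigma(\Pc V).
\]
After projection, the It\^o form of \eqref{PE} is
\begin{equation}\label{ito}
dV=\Big(\mathcal N(V)+\frac12\sum_\ell L_\ell^2V\Big)dt
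+\sum_\ell L_\ell V\,dW^\ell+\mathcal S(V)\,d\widetilde W,\qquad V(0)=V_0 .
\end{equation}

\begin{definition}
A \emph{local smooth solution} is a pair $(V,\eta)$, where $\eta\in(0,\infty]$ is a
stopping time and $V$ is an adapted $\mathcal D_0$-valued process on $[0,\eta)$
that is continuous in every Sobolev space and satisfies \eqref{ito} on $[0,\eta)$.
It is a \emph{local analytic solution} if, almost surely, for each $t<\eta$ there
is $\tau>0$ with $\sup_{s\le t}\|V(s)\|_{\tau,0}<\infty$. It is \emph{maximal} if
it extends every local analytic solution with the same initial value.
\end{definition}

For a local analytic solution, the stopping times
\begin{equation}\label{etan}
\eta^n=\eta\wedge n\wedge\inf\{t<\eta:\ \|V(t)\|_{1/n,0}>n\}
\end{equation}
increase to $\eta$. The right side of \eqref{ito}, integrated over
$[0,t\wedge\eta^n)$, is continuous in $L^2$ for all $t\ge0$. This defines
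$V(t\wedge\eta^n)$ even when $\eta^n=\eta$.

\section{Pathwise well-posedness}\label{sec:wp}

In Sections~\ref{sec:flow}--\ref{sec:exist} we assume (I) or (II) and fix
$0<\tau_0\le\tau_*/4$. The number $\delta>0$ is small enough for the lemmas of the
appendix. Constants may depend on $r$, $\tau_0$ and the coefficients, but not on
the parameter $\kappa$ introduced below.

\subsection{The flow of the noise}\label{sec:flow}
Let $\Phi_t=\id+\psi_t$ solve $d\Phi=-\sum_\ell b_\ell(\Phi)\circ dW^\ell$ with
$\Phi_0=\id$, that is,
\[
d\psi=\frac12\sum_\ell(b_\ell\cdot\nabla b_\ell)\circ(\id+\psi)\,dt
-\sum_\ell b_\ell\circ(\id+\psi)\,dW^\ell,\qquad\psi_0=0 .
\]
By Lemma~\ref{lem:comp}, this equation has Lipschitz coefficients on a small ball
of $X_{2\tau_0,r+3}$. It therefore has a solution up to the stopping time
$\eta_\delta>0$ at which $\|\psi\|_{2\tau_0,r+3}$ reaches $\delta$. We keep $\psi$
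constant afterwards. The map $\Phi$ commutes with $z\mapsto-z$, and it has the form
\begin{equation}\label{forms}
\Phi=(\varphi(\bx'),\zeta(\bx',z))\ \text{ in case (I)},\qquad
\Phi=(\bx'+\theta(z),z)\ \text{ in case (II)}.
\end{equation}
Indeed, each of these conditions defines a closed subspace of displacements $\psi$
that the coefficients map into itself. For a linear or nonlinear operator $K$ we
write
\[
K^\Phi(U)=K(U\circ\Phi^{-1})\circ\Phi .
\]

In the moving coordinates the constraint $\Pc V=V$ would depend on time. We drop it
temporarily, and replace $L_\ell$ in \eqref{ito} by
\begin{equation}\label{Z}
\widetilde L_\ell=\Pc B_\ell\Pc+\Gc B_\ell\Gc=B_\ell+Z_\ell,\qquad
Z_\ell=-\Pc B_\ell\Gc-\Gc B_\ell\Pc .
\end{equation}
We shall solve, among real fields that are even in $z$, the equation
\begin{equation}\label{Ueq}
dU=\big(\Gamma^\Phi U+\mathcal N^\Phi(U)\big)dt+\sum_\ell Z_\ell^\Phi U\,dW^\ell
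+\mathcal S^\Phi(U)\,d\widetilde W,\qquad U(0)=V_0,
\end{equation}
where $\Gamma=\frac12\sum_\ell\big(Z_\ell^2+[Z_\ell,B_\ell]\big)$. It will turn out
that $U=V\circ\Phi$.

\subsection{Energy estimates}
For $\kappa\ge1$ let $\tau(t)=\tau_0-\kappa t$ and $T=\tau_0/(2\kappa)$, and put
\[
\tn{U}_t^2=\sup_{s\le t}\|U(s)\|^2_{\tau(s),r}
+\kappa\int_0^t\|U(s)\|^2_{\tau(s),r+\frac12}\,ds .
\]
Let $J$ be the multiplier $\langle\bk\rangle$. Let $\mathcal E$ be the Banach space
of adapted processes $U$, real and even in $z$, such that $e^{\tau(t)J}U(t)$ is
continuous in $H^r$ on $[0,T]$ and $\Eb\tn{U}_T^2<\infty$.

\begin{lemma}\label{lem:linear}
There are $\kappa_0$ and $C_0$ such that the following holds for
$\kappa\ge\kappa_0$. Let $U_0$ be $\Fc_0$-measurable and let $F,G$ be progressively
measurable, all real and even in $z$. If the right side of \eqref{linest} is
finite, the equation
\[
dU=(\Gamma^\Phi U+F)\,dt+\sum_\ell Z^\Phi_\ell U\,dW^\ell+G\,d\widetilde W,
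\qquad U(0)=U_0,
\]
has a unique solution in $\mathcal E$, and
\begin{equation}\label{linest}
\Eb\tn{U}_T^2\le C_0\,\Eb\Big[\|U_0\|_{\tau_0,r}^2+\int_0^T\Big(
\|F\|^2_{\tau,r-\frac12}+\|G\|^2_{L_2(\Uc,X_{\tau,r})}\Big)dt\Big].
\end{equation}
\end{lemma}

\begin{proof}
Consider case (I) first. The equation for $e^{\tau(t)J}U$ contains the dissipative
term $-\kappa J$. By Lemma~\ref{lem:noise}, it is a linear equation with bounded
coefficients in the triple $H^{r+\frac12}\subset H^r\subset H^{r-\frac12}$, and it
is coercive for large $\kappa$. The variational theory
\cite[Theorems~4.2.4 and~4.2.5]{LR} gives a unique solution in $\mathcal E$ and
It\^o's formula for its norm. By \eqref{Za},
\begin{align*}
\|U(t)\|^2_{\tau,r}+(2\kappa-C)\int_0^t\|U\|^2_{\tau,r+\frac12}ds
&\le\|U_0\|^2_{\tau_0,r}+M_t\\
&\quad+\int_0^t\big(\|F\|^2_{\tau,r-\frac12}+\|G\|^2_{L_2(\Uc,X_{\tau,r})}\big)ds,
\end{align*}
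where $M$ is a local martingale. By \eqref{Zb} and the Burkholder--Davis--Gundy
inequality,
\[
\Eb\sup_{t\le T}|M_t|\le\frac14\Eb\sup_{t\le T}\|U\|^2_{\tau,r}
+C\,\Eb\int_0^T\big(\|U\|^2_{\tau,r}+\|G\|^2_{L_2(\Uc,X_{\tau,r})}\big)dt .
\]
This proves \eqref{linest} for large $\kappa$.

In case (II) the horizontal Fourier modes decouple. The same argument applies on
any finite symmetric set of them, because $\Gamma^\Phi$ and $Z_\ell^\Phi$ are
bounded there. The constants in \eqref{Za} and \eqref{Zb} do not depend on the set.
Hence \eqref{linest} shows that the truncated solutions converge in $\mathcal E$.
The limit solves the equation in $X_{\tau_0/2,0}$, by the last statement of
Lemma~\ref{lem:noise}.
\end{proof}

\subsection{Local existence of pathwise solutions}\label{sec:exist}

\begin{proposition}\label{prop:local}
Suppose that $\|V_0\|_{\tau_0,r}\le M$ almost surely. Then, for $\kappa$ large
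depending on $M$, there is a local analytic solution $(V,\eta)$ with $\eta\le T$
and $\tn{V\circ\Phi}_\eta\le M+1$.
\end{proposition}

\begin{proof}
Let $\eta_f>0$ be the first time at which $\int_0^t\|f\|^2_{\tau_*,r}ds=1$. We
replace $f$ by zero after $\eta_f$.

\smallskip\noindent\textbf{The fixed point.}
Let $\rho=M+1$. Let $\vartheta:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on
$[0,\rho]$ and to $0$ on $[2\rho,\infty)$. For $U\in\mathcal E$, put
$\vartheta_U(t)=\vartheta(\tn{U}_t)$ and
\[
F_U=\mathcal N^\Phi(0)+\vartheta_U\big(\mathcal N^\Phi(U)-\mathcal N^\Phi(0)\big),
\qquad
G_U=\mathcal S^\Phi(0)+\vartheta_U\big(\mathcal S^\Phi(U)-\mathcal S^\Phi(0)\big).
\]
We claim that, almost surely,
\begin{equation}\label{contr}
\int_0^T\Big(\|F_U-F_{U'}\|^2_{\tau,r-\frac12}
+\|G_U-G_{U'}\|^2_{L_2(\Uc,X_{\tau,r})}\Big)dt
\le\frac{C_\rho}\kappa\tn{U-U'}_T^2 .
\end{equation}
Fix a sample point. Let $t_1$ and $t_2$ be the first times at which $\tn{U}_t$ and
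$\tn{U'}_t$, respectively, are at least $2\rho$, truncated at $T$. By symmetry we
may assume that $t_1\le t_2$. We have
\[
F_U-F_{U'}=\vartheta_U\big(\mathcal N^\Phi(U)-\mathcal N^\Phi(U')\big)
+(\vartheta_U-\vartheta_{U'})\big(\mathcal N^\Phi(U')-\mathcal N^\Phi(0)\big).
\]
The first term vanishes after $t_1$. Before $t_1$, both $\tn{U}_t$ and $\tn{U'}_t$
are below $2\rho$, so \eqref{Nlip} bounds its contribution by the right side of
\eqref{contr}. The second term vanishes after $t_2$. Before $t_2$, its norm is at
most $C_\rho\tn{U-U'}_T\|U'\|_{\tau,r+\frac12}$, and
$\int_0^{t_2}\|U'\|^2_{\tau,r+\frac12}dt\le4\rho^2/\kappa$. The same argument
applies to $G$, which proves \eqref{contr}.

Let $\Theta(U)$ be the solution given by Lemma~\ref{lem:linear} with data
$V_0,F_U,G_U$. Then $\Theta(0)\in\mathcal E$, and by \eqref{contr} the map $\Theta$
is a contraction of $\mathcal E$ for large $\kappa$. Its fixed point $U$ solves
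\eqref{Ueq} up to
\[
\eta=T\wedge\eta_\delta\wedge\eta_f\wedge\inf\{t:\tn{U}_t\ge\rho\}.
\]
Since $\tn{U}_t$ is continuous and $\tn{U}_0\le M$, we have $\eta>0$.

\smallskip\noindent\textbf{Return to the original coordinates.}
Up to $\eta$, the process $U$ is an It\^o process in $X_{\tau_0/2,0}$. By
Lemma~\ref{lem:comp}, $V=U\circ\Phi^{-1}$ is a smooth function of $(U,\psi)$ with
values in $X_{\tau_0/4,4}$. So $V$ is a bounded It\^o process in that space, say
$dV=\mathfrak a\,dt+\sum_\ell\mathfrak c_\ell\,dW^\ell+\mathfrak g\,d\widetilde W$.
It\^o's formula gives
\begin{align*}
d(V\circ\Phi)={}&\Big(\mathfrak a+\sum_\ell\big(\tfrac12B_\ell^2V
-B_\ell\mathfrak c_\ell\big)\Big)\circ\Phi\,dt\\
&+\sum_\ell(\mathfrak c_\ell-B_\ell V)\circ\Phi\,dW^\ell
+\mathfrak g\circ\Phi\,d\widetilde W .
\end{align*}
Comparing with \eqref{Ueq}, we find $\mathfrak g=\mathcal S(V)$,
$\mathfrak c_\ell=\widetilde L_\ell V$, and
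\[
\mathfrak a=\mathcal N(V)+\Gamma V+\sum_\ell\big(\tfrac12B_\ell^2+B_\ell Z_\ell\big)V
=\mathcal N(V)+\frac12\sum_\ell\widetilde L_\ell^2V .
\]

\smallskip\noindent\textbf{The constraint.}
Let $R=\Gc V$ and $K_\ell=\Gc B_\ell\Gc$. Then $R(0)=0$ and
$dR=\frac12\sum_\ell K_\ell^2R\,dt+\sum_\ell K_\ell R\,dW^\ell$. Since
$K_\ell+K_\ell^*=-\Gc(\dv b_\ell)\Gc$,
\begin{equation}\label{cancel}
\langle K_\ell^2R,R\rangle+\|K_\ell R\|^2
=-\langle K_\ell R,(\dv b_\ell)R\rangle\le C\|b_\ell\|_{C^1}^2\|R\|\,\|R\|_{0,1}.
\end{equation}
It\^o's formula and Lemma~\ref{lem:vanish} give $R=0$. Hence $V\in\mathcal D_0$ and
$\widetilde L_\ell V=L_\ell V$, so $V$ solves \eqref{ito}.
\end{proof}

\begin{remark}\label{rem:HL}
If all $b_\ell$ vanish, then $\Phi=\id$, and the proof works for every
$\tau_0\le\tau_*$. The solution, stopped at $\eta$, is then continuous in
$X_{\tau(t),r}$ and square integrable in time in $X_{\tau(t),r+\frac12}$. This is
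the regularity obtained in \cite{HL}.
\end{remark}

\subsection{Pathwise uniqueness}
From now on, (I) and (II) are assumed only where stated.

\begin{proof}[Proof of Theorem~\ref{thm:wp}(i)]
Let $(V^1,\eta_1)$ and $(V^2,\eta_2)$ be local analytic solutions. Put $R=V^1-V^2$
and $\eta=\eta_1^n\wedge\eta_2^n$, with the notation of \eqref{etan}. Before
$\eta$, every Sobolev norm of $V^1$ and $V^2$ is bounded by a constant. We apply
It\^o's formula to $\|R\|^2$. The Coriolis term contributes nothing, and the
dissipation has a good sign. Also
\[
|\langle Q(R,V^1)+Q(V^2,R),R\rangle|\le C_n\|R\|\,\|R\|_{0,1}.
\]
The estimate \eqref{cancel} holds equally for $L_\ell$. Under either form of (A3),
\[
\|\mathcal S(V^1)-\mathcal S(V^2)\|^2_{L_2(\Uc,L^2)}\le C_n\|R\|_{0,\frac12}^2
\le C_n\|R\|\,\|R\|_{0,1}.
\]
The stochastic integrals have bounded integrands and hence mean zero. So
Lemma~\ref{lem:vanish} gives $R(\cdot\wedge\eta)=0$, and we let $n\to\infty$.
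\end{proof}

\subsection{Maximal solutions}

\begin{proof}[Proof of Theorem~\ref{thm:wp}(ii)]
Split $\Omega$ into countably many sets $\Omega_j\in\Fc_0$ such that, on each of
them, $\|V_0\|_{\tau_j,r}\le M_j$ for some constants $\tau_j\le\tau_*/4$ and $M_j$.
Apply Proposition~\ref{prop:local} to each $\mathbf 1_{\Omega_j}V_0$, and use the
resulting solution on $\Omega_j$. This gives a local analytic solution for every
analytic $V_0$.

By part (i), two solutions with lifetimes $\eta_1$ and $\eta_2$ combine into one
with lifetime $\eta_1\vee\eta_2$. Hence the essential supremum $\eta^*$ of all
lifetimes is the limit of an increasing sequence of lifetimes. The union of the
corresponding solutions is a maximal solution $(V,\eta^*)$.

Suppose that \eqref{blowup} fails with positive probability on $\{\eta^*<\infty\}$.
Define $\eta^n$ by \eqref{etan} with $\eta=\eta^*$. For some $n$, the event
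$\Omega'=\{\eta^n=\eta^*<n\}\in\Fc_{\eta^n}$ has positive probability. On $\Omega'$
we have $\|V(\eta^n)\|_{1/n,0}\le n$, by Fatou's lemma. Apply the local existence
result to the initial value $\mathbf 1_{\Omega'}V(\eta^n)$, with the filtration,
the noise and the force shifted by $\eta^n$. On $\Omega'$ this continues $V$ beyond
$\eta^*$, contradicting maximality.
\end{proof}

\section{Instantaneous loss of analyticity}\label{sec:ill}

We now prove Theorem~\ref{thm:ill}. The $N$th Taylor coefficient of $u$ at $x=0$ is
a polynomial of degree $N-2$ in $(W^1,W^2)$ once $W^0$ is given. We compute its top
chaos, isolate the contribution of the pressure, and conclude with \eqref{CW}.

\subsection{The Taylor coefficients at $x=0$}
Let $(V,\eta)$ be a local smooth solution that does not depend on $y$. Write
$\Pi=1-\Mc$ and $\{h,F\}=\partial_zh\,\partial_xF-\partial_xh\,\partial_zF$. On a
field that is independent of $y$ and whose first component has integral zero, $\Pc$
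acts on that component as $\Pi$. Both $\{h_\ell,u\}$ and
$u\partial_xu+w\partial_zu$ have integral zero. Therefore $\overline u=0$, and $u$
solves the closed equation
\begin{equation}\label{2D}
du+\Pi\big(u\partial_xu-(\Ic\partial_xu)\partial_zu\big)dt
=\sum_{\ell=0}^2\Pi\{h_\ell,u\}\circ dW^\ell,
\end{equation}
understood in its It\^o form. It is local in $x$. Put
$u_n(t,z)=\partial_x^nu(t,0,z)/n!$.

The leading parts of the $h_\ell$ at $x=0$ are
\[
H_0=x\sin z,\qquad H_1=x^2\sin z,\qquad H_2=\tfrac12x^2\sin2z .
\]
Let $A=\Pi\{H_0,\cdot\}$, and let $X_\ell=\Pi\{H_\ell,\cdot\}$ for $\ell=1,2$. The
operator $A$ preserves the power of $x$, and it acts on the coefficient of $x^n$ as
\[
A_n=\Pi(n\cos z-\sin z\,\partial_z).
\]
The operators $X_1$ and $X_2$ raise the power of $x$ by one. All other Taylor terms
of the $h_\ell$ raise it by at least two. In this section $W$ stands for $W^0$.

\begin{lemma}\label{lem:1D}
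Let $g,c_1,c_2$ be adapted processes on $[0,\eta)$, continuous in every $H^s(\T)$.
Suppose that $\overline g=0$, $g(0)=0$, and
\[
dg=\Big(\Pi(c_1g+c_2\partial_zg)+\tfrac12A_n^2g\Big)dt+A_ng\,dW .
\]
Then $g=0$.
\end{lemma}

\begin{proof}
On functions of mean zero, $(A_n+A_n^*)g=(2n+1)\Pi(g\cos z)$. An integration by
parts gives
\[
\langle A_n^2g,g\rangle+\|A_ng\|^2=(2n+1)\langle A_ng,\Pi(g\cos z)\rangle
\le C_n\|g\|^2 .
\]
Similarly, $\langle c_1g+c_2\partial_zg,g\rangle\le
(\|c_1\|_{L^\infty}+\|c_2\|_{C^1})\|g\|^2$. After localization, It\^o's formula and
Gronwall's inequality prove the claim.
\end{proof}

At order $x^0$, the nonlinear term in \eqref{2D} is
$\Pi(u_1u_0-(\Ic u_1)\partial_zu_0)$, so Lemma~\ref{lem:1D} gives $u_0=0$. At order
$x^1$ it is then $\Pi(u_1^2-(\Ic u_1)\partial_zu_1)$, so $u_1=0$. For $n\ge2$ it
follows that
\begin{equation}\label{hier}
du_n=\big(\tfrac12A_n^2u_n+F_n\big)dt+(A_nu_n+G_n^0)\,dW
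+\sum_{\ell=1,2}(X_\ell u_{n-1}+G_n^\ell)\,dW^\ell .
\end{equation}
Here each $G_n^\ell$ is linear in $u_2,\dots,u_{n-2}$. The term $F_n$ is the sum of
a linear expression in $u_2,\dots,u_{n-2}$ and of bilinear expressions in
$(u_i,u_j)$ with $i+j=n+1$ and $i,j\ge2$. The initial values are deterministic
multiples of $\cos z$, and $u_2(0)=a\cos z$.

Each equation in \eqref{hier} is in fact finite-dimensional. Let $e_j=\cos jz$ and
$E_n=\operatorname{span}\{e_1,\dots,e_n\}$, and let $e_1^*$ be the functional that
returns the coefficient of $e_1$. We have
\begin{multline}\label{bracket}
\{x^p\sin qz,\ x^n\cos jz\}\\
=\tfrac12x^{n+p-1}\big[(nq-pj)\cos((j+q)z)+(nq+pj)\cos((j-q)z)\big].
\end{multline}
Every Taylor term of the $h_\ell$ has $q\le p$, and $nq-pj=0$ when $(j,q)=(n,p)$.
So $\Pi\{x^p\sin qz,\cdot\}$ maps $x^nE_n$ into $x^{n+p-1}E_{n+p-1}$. The nonlinear
term, evaluated on the pair $(x^ne_j,x^{n'}e_{j'})$, is
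\[
x^{n+n'-1}\,\Pi\Big(n'\cos jz\cos j'z+\frac{nj'}j\sin jz\sin j'z\Big).
\]
Its top frequency cancels when $(j,j')=(n,n')$, so it lies in
$x^{n+n'-1}E_{n+n'-1}$.

We can therefore solve \eqref{hier} recursively, for all $t\ge0$, as linear
stochastic differential equations in the spaces $E_n$. The solutions are adapted to
the filtration of $(W,W^1,W^2)$, and they have finite moments of all orders. By
Lemma~\ref{lem:1D} and induction, they agree on $[0,\eta)$ with the Taylor
coefficients of $u$. From now on $u_n$ denotes these global solutions, which do not
depend on the existence of $V$.

\subsection{The highest Wiener chaos}
We say that a square integrable function of $(W,W^1,W^2)$ has \emph{degree at most
$d$} if, for almost every $W$, it lies in the sum of the Wiener chaoses of
$(W^1,W^2)$ of order at most $d$. Put
\[
Y_\ell(t)=e^{-W_tA}X_\ell\,e^{W_tA},\qquad\ell=1,2 .
\]

\begin{lemma}\label{lem:chaos}
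Let $m\ge1$. Then $e_1^*u_{m+2}(T)$ has degree at most $m$. Given $W$, its
component in the $m$th chaos is
\[
\sum_{\ell_1,\dots,\ell_m\in\{1,2\}}\int_{0<t_1<\dots<t_m<T}
\mathcal K_{\ell_1\dots\ell_m}(t_1,\dots,t_m)\,
dW^{\ell_1}_{t_1}\cdots dW^{\ell_m}_{t_m},
\]
where $\mathcal K_{\ell_1\dots\ell_m}
=a\,e_1^*\,e^{W_TA}\,Y_{\ell_m}(t_m)\cdots Y_{\ell_1}(t_1)\,e_1$ and the vector
$e_1$ is taken in $E_2$.
\end{lemma}

\begin{proof}
Let $\tilde u_n=e^{-W_tA}u_n$. Then $\tilde u_2=ae_1$, and by It\^o's formula
\begin{align*}
d\tilde u_n={}&\sum_{\ell=1,2}Y_\ell\tilde u_{n-1}\,dW^\ell\\
&+e^{-W_tA}\Big[(F_n-A_nG_n^0)\,dt+G_n^0\,dW+\sum_{\ell=1,2}G_n^\ell\,dW^\ell\Big].
\end{align*}
Degrees add under products. Multiplication by a function of $W$, and integration
against $dt$ or $dW$, do not raise the degree. Integration against $dW^1$ or $dW^2$
raises it by at most one. (The integrals are $L^2$ limits of Riemann sums, and the
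variables of degree at most $d$ form a closed subspace.)

Let $n\ge3$, and assume that $u_j$ has degree at most $j-2$ for $2\le j<n$. Then
$F_n$ has degree at most $n-3$, and each $G_n^\ell$ has degree at most $n-4$. So
$\tilde u_n$ differs from
$\sum_{\ell=1,2}\int_0^tY_\ell\tilde u_{n-1}\,dW^\ell$ by a term of degree at most
$n-3$. The lemma follows by induction.
\end{proof}

\subsection{The contribution of the pressure}

\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item[(i)] There are linear maps $C_\pm:E_n\to E_{n+1}$ such that, on $E_n$,
\begin{align*}
Y_1(t)&=e^{-W_t}C_++e^{W_t}C_-,\\
Y_2(t)&=e^{-W_t}C_+-e^{W_t}C_-+(n+1)\,e^{-W_tA}(e_1\otimes e_1^*)\,e^{W_tA}.
\end{align*}
\item[(ii)] There is an absolute constant $c>0$ such that, for $n\ge2$ and
$s\in\R$,
\[
g_n(s):=e_1^*e^{sA_n}e_1\ge c\,n^{-3/2}e^{(n-1)|s|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\cos jz$ with $\sin jz$ for $j\ge1$. Formula \eqref{bracket} also holds
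with every cosine replaced by a sine. Let $D_\ell$ be the operator
$\{H_\ell,\cdot\}$ acting on sine series, with no projection, and transferred to
the spaces $E_n$ by this identification. The terms with $j=q$ agree in the two
formulas, since $\Pi1=0=\sin0$. The only difference is a sign in the second term
when $j<q$. Hence
\[
A=D_0,\qquad X_1=D_1,\qquad X_2=D_2+(n+1)\,e_1\otimes e_1^*\quad\text{on }E_n .
\]
A direct computation gives $\{H_0,H_1\}=H_2$ and $\{H_0,H_2\}=H_1$. By the Jacobi
identity, $C_\pm=\frac12(D_1\pm D_2)$ satisfy $[A,C_\pm]=\pm C_\pm$. Thus
$e^{-sA}C_\pm e^{sA}=e^{\mp s}C_\pm$, which proves (i).

On sine series, $A_n$ acts as $n\cos z-\sin z\,\partial_z$. Differentiation in $s$
shows that
\[
e^{sA_n}\sin z=\sin z\,(\cosh s+\sinh s\cos z)^{n-1}.
\]
Therefore
\[
g_n(s)=\frac2\pi\int_0^\pi\sin^2z\,
\big(e^s\cos^2\tfrac z2+e^{-s}\sin^2\tfrac z2\big)^{n-1}dz .
\]
This is an even function of $s$, and the integrand is nonnegative. For $s\ge0$,
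integrating only over $0<z<n^{-1/2}$ gives (ii).
\end{proof}

\subsection{Growth of the derivatives}

\begin{proposition}\label{prop:growth}
There is an absolute constant $c>0$ such that, for every $T>0$,
\[
\lim_{m\to\infty}\Pb\Big(|e_1^*u_{m+2}(T)|\ge\exp\big(c\sqrt T\,m^{3/2}\big)\Big)=1 .
\]
\end{proposition}

\begin{proof}
Below, $C$ is an absolute constant, and $m$ is large depending on $T$ and $a$.
Divide $[0,T]$ into consecutive intervals $I_1,\dots,I_m$ of equal length, and let
$\av_j$ denote the average over $I_j$. We test the kernel $\mathcal K$ against
functions of $t$, depending on $W$, that annihilate $C_+$ and $C_-$.

\smallskip\noindent\textbf{The test functions.}
On $I_j$ put $\phi_j^2=|I_j|^{-1}$ and
$\phi_j^1=|I_j|^{-1}(\lambda_+e^{W}+\lambda_-e^{-W})$, where
\begin{equation}\label{system}
\lambda_+\av_j(e^{2W})+\lambda_-=\av_j(e^W),\qquad
\lambda_++\lambda_-\av_j(e^{-2W})=-\av_j(e^{-W}).
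\end{equation}
Then
\begin{equation}\label{moments}
\int_{I_j}(\phi_j^1-\phi_j^2)e^{W_t}dt=\int_{I_j}(\phi_j^1+\phi_j^2)e^{-W_t}dt=0 .
\end{equation}
The determinant of \eqref{system} is the average of $\cosh(2W_t-2W_s)-1$ over
$I_j\times I_j$. It is at least $4v_j$, where $v_j=\av_j(W^2)-(\av_jW)^2$. By
Brownian scaling and Bessel's inequality, $v_j\ge(T/m)\gamma_j^2$, where $\gamma_j$
is a centered Gaussian variable with a fixed positive variance. Hence
$\Pb(\min_jv_j<Tm^{-5})\le C/m$. Also $\Pb(\sup_{[0,T]}|W|>\log m)\to0$. Outside
these two events, Cramer's rule gives
\begin{equation}\label{phibound}
\|(\phi_j^1,\phi_j^2)\|_{L^2(I_j)}\le m^C,\qquad1\le j\le m .
\end{equation}

\smallskip\noindent\textbf{The lower bound on the kernel.}
In $\mathcal K$, the factor $Y_{\ell_j}(t_j)$ acts on $E_{j+1}$. On that space,
\eqref{moments} and Lemma~\ref{lem:algebra}(i) give
\[
\sum_{\ell=1,2}\int_{I_j}\phi_j^\ell\,Y_\ell\,dt
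=(j+2)\av_j\big(e^{-W_tA}(e_1\otimes e_1^*)e^{W_tA}\big).
\]
With $t_0=0$ and $t_{m+1}=T$, we obtain
\begin{align*}
\mathcal J_m&:=\sum_{\ell_1,\dots,\ell_m}\int_{I_1\times\dots\times I_m}
\mathcal K_{\ell_1\dots\ell_m}\prod_{j=1}^m\phi_j^{\ell_j}(t_j)\,dt_1\cdots dt_m\\
&=a\prod_{j=1}^m(j+2)\cdot\av_1\cdots\av_m
\prod_{j=1}^{m+1}g_{j+1}(W_{t_j}-W_{t_{j-1}}).
\end{align*}
The last integrand is positive. By Lemma~\ref{lem:algebra}(ii) and Jensen's
inequality,
\[
|\mathcal J_m|\ge m^{-Cm}e^{S_m},\qquad S_m=\sum_{j=2}^mj\,d_j,\qquad
d_j=\av_{j-1}\av_j|W_{t_j}-W_{t_{j-1}}| .
\]
The variables $\sqrt{m/T}\,d_j$ have a common law, independent of $m$ and $T$, with
positive mean and finite variance. Moreover, $d_i$ and $d_j$ are independent when
$|i-j|\ge2$. Hence $\Eb S_m\ge3c\sqrt T\,m^{3/2}$ for an absolute $c>0$, and
$\operatorname{Var}S_m\le CTm^2$. By Chebyshev's inequality,
\begin{equation}\label{Sm}
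\Pb\big(S_m<2c\sqrt T\,m^{3/2}\big)\le C/m .
\end{equation}

\smallskip\noindent\textbf{Anti-concentration.}
Let $F=e_1^*u_{m+2}(T)$. We use Lemma~\ref{lem:chaos}, the orthogonality of
different chaoses, the It\^o isometry and the Cauchy--Schwarz inequality. Together
with \eqref{phibound} and \eqref{Sm}, they show that, with probability tending to
one,
\[
\Eb[F^2\mid W]^{1/2}\ge\frac{|\mathcal J_m|}
{\prod_j\|(\phi_j^1,\phi_j^2)\|_{L^2(I_j)}}
\ge m^{-Cm}\exp\big(2c\sqrt T\,m^{3/2}\big).
\]
Apply \eqref{CW} conditionally on $W$, with $\varepsilon=m^{-2m}$. Outside a further
event of probability at most $C/m$, we get $|F|\ge m^{-2m}\Eb[F^2\mid W]^{1/2}$.
Since $m\log m=o(m^{3/2})$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ill}]
A sequence of events whose probabilities tend to one occurs infinitely often,
almost surely. On $\{\eta>T\}$ we have
$|e_1^*u_N(T)|\le2\|\partial_x^Nu(T)\|_{L^\infty}$. So
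Proposition~\ref{prop:growth} gives \eqref{growth}. For a Gevrey function of any
order, the logarithm in \eqref{growth} is bounded above by $CN\log N$.

Suppose now that $(V,\eta)$ is a local analytic solution. Its translates in $y$ are
local analytic solutions with the same initial value. By Theorem~\ref{thm:wp}(i),
$V$ does not depend on $y$. Then \eqref{growth} forces $\Pb(\eta>T)=0$ for every
$T>0$, contradicting $\eta>0$.
\end{proof}

\begin{remark}
The nonlinear term does not enter the kernel $\mathcal K$. The growth comes from the
rank-one operator in Lemma~\ref{lem:algebra}, which is produced by the pressure.
Without it, the factors $e^{\pm W_tA}$ in $\mathcal K$ would telescope. With it, the
increments of $W$ add up in absolute value, and the infinite variation of Brownian
motion gives the exponent $\frac32$.
\end{remark}

\section{Conclusive remarks}\label{sec:con}

For the inviscid PEs, transport noise never destroys uniqueness in the analytic
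class. It preserves local existence under (I) or (II), and it can prevent existence
otherwise.

These results do not classify all admissible families $(b_\ell)$. In particular, we
do not know what happens when noises of types (I) and (II) act together, or for a
single noise that depends on both $x$ and $z$. The counterexample uses $\nu=f_0=0$,
and we have not extended it to fractional dissipation, which is nonlocal in $x$.
Thus, for $\nu>0$, the problem of \cite{HLL} remains open outside (I) and (II). We
also do not know whether the example has a smooth solution. Finally, we have not
treated the vertically viscous problem of \cite[Theorem~1.2]{HL}, where the data
have only Sobolev regularity in $z$.

\appendix
\section{Estimates in the moving coordinates}

\begin{lemma}\label{lem:comp}
Let $0<\tau<\tau'$ and $s>\frac32$. For small $\delta$, the map
$(F,\psi)\mapsto F\circ(\id+\psi)$ is smooth from
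$X_{\tau',0}\times\{\|\psi\|_{\tau,s}<\delta\}$ to $X_{\tau,s}$. Its value and each
of its derivatives in $\psi$ are bounded by $C\|F\|_{\tau',0}$. For $\psi$ near $0$
in $X_{\tau',0}$, the map $\id+\psi$ is a diffeomorphism of $\T^3$. Its inverse is
$\id+\chi$, where $\psi\mapsto\chi\in X_{\tau,s}$ is smooth and $\chi(0)=0$.
\end{lemma}

\begin{proof}
The algebra property gives
\begin{equation}\label{exp}
\|e^{i\bk\cdot\psi}\|_{\tau,s}\le Ce^{C|\bk|\,\|\psi\|_{\tau,s}} .
\end{equation}
Multiplication by $e^{i\bk\cdot\bx}$ has norm at most
$\langle\bk\rangle^se^{\tau|\bk|}$ on $X_{\tau,s}$. Hence the series
$\sum_{\bk}\hat F_{\bk}e^{i\bk\cdot\bx}e^{i\bk\cdot\psi}$, and its derivatives in
$\psi$, converge normally when $C\delta<\tau'-\tau$. For the last claim, apply the
implicit function theorem to $\chi+\psi\circ(\id+\chi)=0$ at $(0,0)$.
\end{proof}

In the rest of the appendix, $\Phi=\id+\psi$ has one of the forms \eqref{forms},
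with $\|\psi\|_{2\tau_0,r+3}\le\delta$. We take $\tau_0/2\le\tau\le\tau_0$ and
$r-1\le s\le r+\frac12$, so that $X_{\tau,s}$ is an algebra. All bounds are uniform
in $\psi$, $\tau$ and $s$. By the chain rule, $\nabla^\Phi=(D\Phi)^{-T}\nabla$ maps
$X_{\tau,s+1}$ to $X_{\tau,s}$.

In case (II) we work on one horizontal mode $\bk'$ at a time, where a field is a
function $g(z)$. On this mode, $K^\Phi=\omega K\omega^{-1}$, where
$\omega=e^{i\bk'\cdot\theta(z)}$ is unitary on $L^2(\T)$. Let
$\mu(\lambda)=(1+\lambda)^se^{\tau(1+\lambda)}$. Because of \eqref{maxnorm}, the
norm of $X_{\tau,s}$ on this mode is given by
\begin{equation}\label{split}
\begin{gathered}
|g|_{\bk'}^2=\mu(|\bk'|)^2\|g\|^2+[g]_{\bk'}^2,\\
[g]_{\bk'}^2=\sum_{|k_3|>|\bk'|}\big(\mu(|k_3|)^2-\mu(|\bk'|)^2\big)|\hat g_{k_3}|^2 .
\end{gathered}
\end{equation}
By \eqref{exp}, for small $\delta$,
\begin{equation}\label{tail}
[\omega g]_{\bk'}\le e^{-\tau_0|\bk'|}\|\omega g\|_{2\tau_0,r+3}
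\le Ce^{-\tau_0|\bk'|/2}\|g\|_{2\tau_0,r+3}.
\end{equation}
In the last two norms, $\omega g$ and $g$ are regarded as functions of $z$ alone.

\begin{lemma}\label{lem:ops}
For small $\delta$, the operators $\Mc^\Phi$, $\Gc^\Phi$, $\Pc^\Phi$ and $\Ic^\Phi$
are bounded on $X_{\tau,s}$. The operator $(\Lambda^\alpha)^\Phi$ is bounded from
$X_{\tau,r+\frac12}$ to $X_{\tau,r-\frac12}$.
\end{lemma}

\begin{proof}
\textbf{Case (I).} A change of variable in $z$ gives
\[
\Mc^\Phi U=\Mc(U\partial_z\zeta),\qquad
\Ic^\Phi U=(1-\Mc^\Phi)\,\Ic\big(\partial_z\zeta\,(1-\Mc^\Phi)U\big),
\]
so these two operators are bounded. Let $V=U\circ\Phi^{-1}$, and write
$\Gc V=\nabla_hp$ with $\Delta_hp=\nabla_h\cdot\overline V$. Put
$P=\det(D\varphi)(D\varphi)^{-1}$ and $q=\nabla_h(p\circ\varphi)$. Changing
variables in the equation for $p$, we get
\[
q=\Gc\big[P\Mc^\Phi U-\big(P(D\varphi)^{-T}-1\big)q\big],\qquad
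\Gc^\Phi U=(D\varphi)^{-T}q .
\]
Multiplication by $P(D\varphi)^{-T}-1$ has norm $O(\delta)$, both on $L^2$ and on
$X_{\tau,s}$. So $q$ is given by a Neumann series that converges in $X_{\tau,s}$,
and $\Gc^\Phi$ is bounded.

\smallskip\noindent\textbf{Case (II).} Each of $\Mc^\Phi g$ and $\Gc^\Phi g$ is
$\omega$ times a constant of size at most $\|g\|$. By \eqref{split} and
\eqref{tail}, both operators are bounded. The function $q=\Ic^\Phi g$ satisfies
\[
\|q\|\le\|g\|,\qquad \partial_zq=i(\bk'\cdot\theta')\,q+(1-\Mc^\Phi)g .
\]
Also $|q|_{\bk'}<\infty$, because $\omega^{\pm1}\in X_{2\tau_0,r+3}$. Divide the
Fourier coefficients of the differential equation by $k_3$, for $|k_3|>|\bk'|$.
This gives $[q]_{\bk'}\le C\delta|q|_{\bk'}+C|g|_{\bk'}$. For small $\delta$,
\eqref{split} then yields $|q|_{\bk'}\le C|g|_{\bk'}$.

\smallskip\noindent\textbf{The dissipation.} In both cases $\Delta^\Phi=\Delta+E$,
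where $E$ contains only derivatives of order one and two, with coefficients of size
$O(\delta)$. Thus $\|EU\|_{\tau,s}\le C\delta\|\Delta U\|_{\tau,s}$. For
$\lambda>0$ let $R_\lambda=(\lambda-\Delta)^{-1}$. Then
$R_\lambda^\Phi=R_\lambda(1-ER_\lambda)^{-1}$, so $\lambda R^\Phi_\lambda$ has norm
at most $2$ on $X_{\tau,s}$ for every $\lambda>0$.

Let $\Pi_j$ project onto the frequencies $2^j\le\langle\bk\rangle<2^{j+1}$. Since
$R_\lambda^\Phi\Delta^\Phi=\lambda R_\lambda^\Phi-1$, we obtain
\[
\|R_\lambda^\Phi\Delta^\Phi\Pi_jU\|_{\tau,s}
\le C\min(1,4^j/\lambda)\|\Pi_jU\|_{\tau,s}.
\]
The formula
$\Lambda^\alpha=-c_\alpha\int_0^\infty\lambda^{\alpha/2-1}R_\lambda\Delta\,d\lambda$
gives
$\|(\Lambda^\alpha)^\Phi\Pi_jU\|_{\tau,s}\le C2^{j\alpha}\|\Pi_jU\|_{\tau,s}$.
Using this with $s=r-1$ and with $s=r$, and recalling that $\alpha\le1$, we find
\[
\|\Pi_i(\Lambda^\alpha)^\Phi\Pi_jU\|_{\tau,r-\frac12}
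\le C2^{-|i-j|/2}\|\Pi_jU\|_{\tau,r+\frac12}.
\]
Schur's test completes the proof.
\end{proof}

\begin{lemma}\label{lem:nonlinear}
If $\|U\|_{\tau,r}\le2\rho$ and $\|U'\|_{\tau,r}\le2\rho$, then
\begin{multline}\label{Nlip}
\|\mathcal N^\Phi(U)-\mathcal N^\Phi(U')\|_{\tau,r-\frac12}
+\|\mathcal S^\Phi(U)-\mathcal S^\Phi(U')\|_{L_2(\Uc,X_{\tau,r})}\\
\le C_\rho\Big[\|U-U'\|_{\tau,r+\frac12}
+\big(\|U\|_{\tau,r+\frac12}+\|U'\|_{\tau,r+\frac12}\big)\|U-U'\|_{\tau,r}\Big].
\end{multline}
Moreover, $\|\mathcal N^\Phi(0)\|_{\tau,r-\frac12}\le C\|f\|_{\tau_*,r}$ and
$\|\mathcal S^\Phi(0)\|_{L_2(\Uc,X_{\tau,r})}\le C$.
\end{lemma}

\begin{proof}
We have $Q^\Phi(U,U')=U\cdot\nabla_h^\Phi U'
-(\Ic^\Phi\nabla_h^\Phi\cdot U)\,\partial_z^\Phi U'$. Lemma~\ref{lem:ops}, and
\eqref{product} with $s=r-\frac12$ and $s_0=r-1$, give
\[
\|Q^\Phi(U,U')\|_{\tau,r-\frac12}\le C\big(\|U\|_{\tau,r+\frac12}\|U'\|_{\tau,r}
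+\|U\|_{\tau,r}\|U'\|_{\tau,r+\frac12}\big).
\]
The other terms of $\mathcal N^\Phi$ are handled by Lemmas~\ref{lem:comp}
and~\ref{lem:ops}. Under (A3)(a), $\sigma^\Phi$ is the power series with
coefficients $g_{i,\mu}\circ\Phi$. By Lemma~\ref{lem:comp} and the algebra
property, it is Lipschitz on bounded sets of $X_{\tau,r}$. Under (A3)(b) we have
$\Phi=\id$, and the bound is the assumption.
\end{proof}

\begin{lemma}\label{lem:noise}
For small $\delta$,
\begin{align}
2\langle\Gamma^\Phi U,U\rangle_{\tau,r}+\sum_\ell\|Z_\ell^\Phi U\|^2_{\tau,r}
&\le C\|U\|^2_{\tau,r+\frac12},\label{Za}\\
\sum_\ell\langle Z_\ell^\Phi U,U\rangle_{\tau,r}^2&\le C\|U\|^4_{\tau,r}.\label{Zb}
\end{align}
In case {\rm(I)}, $Z_\ell^\Phi$ has norm at most $C\|b_\ell\|_{\tau_*,0}$ on
$X_{\tau,s}$, and $\Gamma^\Phi$ is bounded from $X_{\tau,r+\frac12}$ to
$X_{\tau,r-\frac12}$. In case {\rm(II)}, the norms of $Z_\ell^\Phi$ and
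$\Gamma^\Phi$ on the mode $\bk'$ of $X_{\tau,s}$ are at most
$C|\bk'|\,\|b_\ell\|_{\tau_*,0}$ and $C|\bk'|^2$, respectively.
\end{lemma}

\begin{proof}
\textbf{Case (I).} Write $b=b_\ell$ and $\beta=b^h_\ell(\bx')$. If
$\nabla_h\cdot\overline V=0$, then
\[
\nabla_h\cdot\overline{b\cdot\nabla V}
=\nabla_h\cdot\overline{V\cdot\nabla_h\beta-(\dv b)V}.
\]
To see this, integrate $b^3\partial_zV$ by parts in $z$. For $p=p(\bx')$ we also
have
$b\cdot\nabla\nabla_hp=\nabla_h(\beta\cdot\nabla_hp)-\sum_j(\partial_jp)\nabla_h\beta_j$.
Consequently, \eqref{Z} becomes
\[
Z_\ell V=\Pc\Big[\sum_{j=1}^2(\Gc V)_j\nabla_h\beta_j\Big]
-\Gc\big[(\Pc V)\cdot\nabla_h\beta-(\dv b)\Pc V\big].
\]
No derivative falls on $V$, so Lemmas~\ref{lem:comp} and~\ref{lem:ops} give the
bound on $Z_\ell^\Phi$. Each term of $\Gamma$ contains at most one factor $B_\ell$.
This gives the bound on $\Gamma^\Phi$, and \eqref{Za} and \eqref{Zb} follow.

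\smallskip\noindent\textbf{Case (II).} On the mode $\bk'$, the operator $B_\ell$ is
multiplication by $i\bk'\cdot\beta_\ell(z)$. Hence $B_\ell$, $Z_\ell$ and
$[Z_\ell,B_\ell]$ are skew-adjoint on $L^2(\T)$, and so are their conjugates by
$\omega$. Therefore
\begin{equation}\label{L2cancel}
2\operatorname{Re}\langle\Gamma^\Phi g,g\rangle+\sum_\ell\|Z_\ell^\Phi g\|^2=0,
\qquad\operatorname{Re}\langle Z_\ell^\Phi g,g\rangle=0 .
\end{equation}
Next, $Z_\ell=-B_\ell\Gc-\Gc B_\ell+2\Gc B_\ell\Gc$, and the range of $\Gc$
consists of constants. So $Z_\ell g$, $Z_\ell^2g$ and $[Z_\ell,B_\ell]g$ are
polynomials of degree at most two in $\bk'\cdot\beta_\ell(z)$, with constant
coefficients controlled by $\|g\|$. Precisely,
\[
\|Z_\ell g\|_{2\tau_0,r+3}\le C|\bk'|\,\|b_\ell\|_{\tau_*,0}\|g\|,\qquad
\|\Gamma g\|_{2\tau_0,r+3}\le C|\bk'|^2\|g\| .
\]
Apply these bounds to $\omega^{-1}g$ and use \eqref{tail}. Uniformly in $\bk'$,
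\[
[Z_\ell^\Phi g]_{\bk'}\le C\|b_\ell\|_{\tau_*,0}\|g\|,\qquad
[\Gamma^\Phi g]_{\bk'}\le C\|g\| .
\]
With \eqref{split}, this gives the stated operator norms. In \eqref{Za} and
\eqref{Zb}, the first part of the norm \eqref{split} contributes nothing, by
\eqref{L2cancel}. The second part is controlled by the last display. Summing over
$\bk'$ completes the proof.
\end{proof}

\end{document}
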